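\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short existence proof for energy-transport models]{A short proof of
global existence for degenerate energy-transport models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the global existence theorem of Zamponi and J\"ungel
for degenerate energy-transport equations with mixed boundary conditions.
It rests on the observation that a weighted sum of the negative logarithms of the
particle and energy densities is an entropy. This entropy acts as a barrier, so that
the Galerkin method in entropy variables applies to the unmodified equations.
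No time discretization, truncation of the equations, maximum principle, or
elliptic regularity is needed. The proof works in every space dimension and shows that
the density and the temperature are positive almost everywhere. For equilibrium boundary
data, the same entropy yields exponential convergence to the steady state.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The purpose of this paper is to give an elementary construction of global weak
solutions to the energy-transport system
\begin{equation}\label{1.eq}
  \pa_t n = \Delta(n\theta^{1/2-\beta}), \quad
  \pa_t(n\theta) = \kappa\Delta(n\theta^{3/2-\beta}) + \frac{n}{\tau}(1-\theta)
  \quad\mbox{in }\Omega,\ t>0,
\end{equation}
for the density $n$ and the temperature $\theta$ of the electrons in a semiconductor
occupying a bounded domain $\Omega\subset\R^d$. Here $\tau>0$ is a relaxation time,
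$\beta\in[-\frac12,\frac12)$ is an exponent in the scattering rate, and
$\kappa=\frac23(2-\beta)$. These equations are the field-free case of a diffusion limit
of the Boltzmann equation \cite{BeDe96,Jue09}. The boundary consists of the
contacts $\Gamma_D$ and the insulating part $\Gamma_N=\pa\Omega\setminus\Gamma_D$,
with outer normal $\nu$, and we prescribe
\begin{align}
  & n=n_D,\ \theta=\theta_D\quad\mbox{on }\Gamma_D, \quad
  \na(n\theta^{1/2-\beta})\cdot\nu=\na(n\theta^{3/2-\beta})\cdot\nu=0
  \quad\mbox{on }\Gamma_N, \label{1.bc} \\
  & n(0)=n_0, \quad \theta(0)=\theta_0\quad\mbox{in }\Omega. \label{1.ic}
\end{align}

There are two obstacles to an existence theory. The diffusion matrix is full and
degenerates as $\theta\to0$, which makes gradient bounds hard to obtain. Moreover, the
fluxes are meaningful only for nonnegative $n$ and $\theta$, and an approximation
has to respect this constraint.

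Early results required uniformly positive definite diffusion matrices \cite{DGJ97},
data near equilibrium \cite{ChHs03}, or a simplified temperature equation \cite{JPR13}.
Global existence for \eqref{1.eq}-\eqref{1.ic} with large data is due to
Zamponi and J\"ungel \cite{ZaJu15}, and theirs is the only proof we know.
They discretize in time and solve a truncated elliptic system by the Leray-Schauder
theorem, using Stampacchia's lower and upper bounds. The truncation is then removed with
a cut-off test function. Their gradient estimates come from the entropies
$\int_\Omega n^2\theta^bdx$ of J\"ungel and Krist\"ofel \cite{JuKr12}, with exponents
$b$ subject to a cubic inequality. A discrete Aubin lemma and a separate argument
on the vacuum set $\{n=0\}$ complete the proof.

Our starting point is an additional entropy. Throughout, we write
$$
  a=\tfrac12-\beta\in(0,1], \quad E=n\theta, \quad\mbox{so that}\quad
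  1\le\kappa=1+\tfrac23a\le 2.
$$
If relaxation and boundary terms are disregarded, positive solutions satisfy
\begin{equation}\label{1.log}
  \frac{d}{dt}\int_\Omega(-\kappa\log n-\log E)dx
  + \kappa\int_\Omega\theta^a\big((1-a)|\na\log n|^2+(1+a)|\na\log E|^2\big)dx = 0.
\end{equation}
The second integrand is nonnegative because $\beta\ge-\frac12$.
Unlike the physical entropy density $n\log(n/\theta^{3/2})$ and the functions
$n^2\theta^b$, the first integrand blows up on the whole boundary of the
quadrant $\{n>0,\,E>0\}$, including the origin.

We now fix the setting. Let $\pa\Omega$ be Lipschitz (for instance $C^1$),
let $\Gamma_D$ be closed and of positive surface measure, and let
\begin{equation}\label{1.hyp}
  n_D,\,\theta_D,\,n_0,\,\theta_0\in H^1(\Omega)\cap L^\infty(\Omega), \quad
  \inf_{\Gamma_D}n_D,\ \inf_{\Gamma_D}\theta_D,\ \inf_\Omega n_0,\ \inf_\Omega\theta_0>0.
\end{equation}
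Passing to $\max\{n_D,\inf_{\Gamma_D}n_D\}$ and $\max\{\theta_D,\inf_{\Gamma_D}\theta_D\}$
does not change the boundary values, so we assume that $n_D$ and $\theta_D$
are bounded away from zero in $\Omega$. Let $C_0^\infty(\Omega\cup\Gamma_N)$ consist of the
smooth functions on $\overline\Omega$ that vanish near $\Gamma_D$, and let
$H^1_D(\Omega)$ be its closure in $H^1(\Omega)$. By a weak solution we mean that
\eqref{1.eq} holds when tested with functions from $L^2(0,T;H^1_D(\Omega))$, that
$n\theta^s-n_D\theta_D^s\in L^2(0,T;H^1_D(\Omega))$ for $s=0,1,a,1+a$, and that
$(n,n\theta)(0)=(n_0,n_0\theta_0)$ in $L^2(\Omega)$.

\begin{theorem}[Global existence]\label{thm.ex}
Assume \eqref{1.hyp}, $d\ge1$, $-\frac12\le\beta<\frac12$, and $\tau>0$.
Then problem \eqref{1.eq}-\eqref{1.ic} has a weak solution, defined for all $t\ge0$,
such that for every $T>0$,
\begin{align*}
  & n,\ n\theta,\ n\theta^{1/2-\beta},\ n\theta^{3/2-\beta}\in
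  L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^2(\Omega)), \\
  & \pa_t n,\ \pa_t(n\theta)\in L^2(0,T;H^1_D(\Omega)').
\end{align*}
Moreover, $n(t)>0$ and $\theta(t)>0$ a.e.\ in $\Omega$ for every $t\ge0$.
\end{theorem}

This contains \cite[Theorem 1]{ZaJu15}, where $d\le3$ and only the nonnegativity of
$n$ and $n\theta$ is obtained. The proof uses the single entropy density
\begin{equation}\label{1.h}
  h(n,E) = f(n,E)-\kappa\log n-\log E, \quad
  f(n,E) = \frac{n^2\theta^{-a}}{a}+\frac{n^2\theta^{2+2a}}{2+2a}.
\end{equation}
The part $f$ provides the $H^1$ bounds; its dissipation is a sum of squares.
The logarithmic part has three effects. It makes the gradient $Dh$ a bijection from the
open quadrant onto $\R^2$, so a Galerkin ansatz for $Dh(n,E)$ gives positive densities.
It prevents the Galerkin coefficients from blowing up, so no regularization is required.
Finally, it excludes vacuum in the limit, so $\theta=E/n$ is identified
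pointwise. Thus the approximate problem is an ordinary differential equation,
and one a priori estimate does all the work.

Several ingredients are borrowed. The entropies $n^2\theta^b$ come from
\cite{JuKr12,ZaJu15}, and the idea of adding one with $b<0$ and one with $b>2$, with
weights $1/|b|$, is from \cite{ZaJu15}. Obtaining positivity by inverting $Dh$ is
the boundedness-by-entropy method \cite{BDPS10,Jue15}; Galerkin schemes in entropy
variables appear in \cite{BPS22,Egg19}. Negative logarithms serve as entropies for
population models in \cite{CJW22} and, for the temperature alone, for a related
heat-conducting system in \cite{FJSZ20}. The compactness argument is the classical one
of Hopf \cite{Hop51}. We have not seen identity \eqref{1.log} in the literature.
No result from these papers is used in our proofs.

The argument also covers the relaxation times
$\tau_0+\tau_1\theta^{1/2-\beta}$ of \cite[Corollary 2]{ZaJu15}.

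\begin{corollary}[Variable relaxation time]\label{coro.ex}
Theorem \ref{thm.ex} remains true if $\tau$ is a locally Lipschitz function of
$\theta\in(0,\infty)$ with a positive lower bound.
\end{corollary}

As a by-product, which is not needed for Theorem \ref{thm.ex}, we obtain the
exponential decay that was observed numerically in \cite{ZaJu15}.

\begin{theorem}[Long-time behavior]\label{thm.long}
In the situation of Theorem \ref{thm.ex}, let $n_D$ be constant and $\theta_D=1$.
Then the solution can be chosen such that
$$
  \|n(t)-n_D\|_{L^2(\Omega)}^2+\|n(t)\theta(t)-n_D\|_{L^2(\Omega)}^2
  \le C_1e^{-C_2t}, \quad t\ge0,
$$
where $C_1,C_2>0$ depend on $\beta$, $\tau$, $\Omega$, $\Gamma_D$, and the data.
\end{theorem}

The bound in \cite[Theorem 3]{ZaJu15} is of order $1/t$ and requires $\beta\ge0$,
but its constants do not involve $\tau$. Each result concerns the solution
constructed in the respective paper.

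Section \ref{sec.ex} contains the complete proof of Theorem \ref{thm.ex} and
Corollary \ref{coro.ex}. The decay estimate is derived in Section \ref{sec.long}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Global existence of solutions}\label{sec.ex}

For $\rho=(n,E)\in Q:=(0,\infty)^2$ and $\theta=E/n$, system \eqref{1.eq} takes the form
$$
  \pa_t\rho=\Delta A(\rho)+R(\rho), \quad
  A(\rho)=(n\theta^a,\kappa n\theta^{1+a}), \quad R(\rho)=\tau^{-1}(0,n-E).
$$
We set $\rho_D=(n_D,n_D\theta_D)$ and $\rho_0=(n_0,n_0\theta_0)$.
The letters $c$ and $C$ denote positive constants that do not depend on the Galerkin
index $N$ introduced below.

\medskip
{\em Step 1: Entropy variables.}
Distinguishing the cases $\theta\le1$ and $\theta\ge1$ in \eqref{1.h}, we see that
\begin{equation}\label{ex.f}
  (n\theta^s)^2\le 4f(\rho)\quad\mbox{for }0\le s\le1+a,
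  \quad\mbox{and hence}\quad |\rho|^2\le 8f(\rho).
\end{equation}
Since $-\log x\ge|\log x|-2x$ for $x>0$, Young's inequality gives, for every $K\ge0$,
\begin{equation}\label{ex.coer}
  h(\rho)-K|\rho|\ge\tfrac12f(\rho)+|\log n|+|\log E|-C(K).
\end{equation}

\begin{lemma}[Invertibility]\label{lem.inv}
The Hessian $D^2h$ is positive definite in $Q$, and $Dh:Q\to\R^2$ is a smooth
diffeomorphism.
\end{lemma}

\begin{proof}
The function $f_b=n^2\theta^b=n^{2-b}E^b$ satisfies
$\pa_E^2f_b=b(b-1)\theta^{b-2}$ and $\det D^2f_b=b(b-2)\theta^{2b-2}$.
Both are positive for $b=-a$ and $b=2+2a$. As $-\log$ is convex, $D^2h$ is positive
definite, and so $Dh$ is an injective local diffeomorphism. Given $w\in\R^2$,
the function $h(\rho)-w\cdot\rho$ has compact sublevel sets in $Q$ by \eqref{ex.coer}.
It therefore has a minimum point in $Q$, at which $Dh(\rho)=w$.
\end{proof}

{\em Step 2: Entropy dissipation.}
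For vector-valued functions, let $\na u:\na v=\sum_i\na u_i\cdot\na v_i$.

\begin{lemma}[Dissipation]\label{lem.P}
Let $\rho\in H^1(\Omega)^2$ take values in a compact subset of $Q$. Then, a.e.\ in
$\Omega$ and for all $0\le s\le1+a$,
$$
  P(\rho):=\na Dh(\rho):\na A(\rho)
  \ge\frac{a}{16}|\na(n\theta^s)|^2+\theta^a|\na\log E|^2.
$$
\end{lemma}

\begin{proof}
Let $X=\na\log n$, $Y=\na\log E$, and $L=\na\log\theta=Y-X$. The logarithmic part of $h$
contributes to $P(\rho)$ the term
\begin{align*}
  \frac{\kappa\na n}{n^2}\cdot\na(n\theta^a)+\frac{\kappa\na E}{E^2}\cdot\na(E\theta^a)
  &=\kappa\theta^a\big(X\cdot(X+aL)+Y\cdot(Y+aL)\big) \\
  &=\kappa\theta^a\big((1-a)|X|^2+(1+a)|Y|^2\big)\ge\theta^a|Y|^2.
\end{align*}
For $f_b$, we have $Df_b=((2-b)n\theta^b,bn\theta^{b-1})$. Put
$z_b=n\theta^{(a+b)/2}$ and $\sigma=(b-a)/2$. The identity
$\na(z\theta^\mu)\cdot\na(z\theta^{-\mu})=|\na z|^2-\mu^2z^2|L|^2$ shows that
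\begin{align*}
  \na Df_b:\na A
  &=(2-b)\na(z_b\theta^\sigma)\cdot\na(z_b\theta^{-\sigma})
  +\kappa b\,\na(z_b\theta^{\sigma-1})\cdot\na(z_b\theta^{1-\sigma}) \\
  &=\big(2+(\kappa-1)b\big)|\na z_b|^2
  +\big((b-2)\sigma^2-\kappa b(\sigma-1)^2\big)z_b^2|L|^2.
\end{align*}
Recall that $0<a\le1\le\kappa\le2$. For both of our exponents, the first coefficient is
at least one, and the second equals
\begin{align*}
  a\big(\kappa(1+a)^2-a(2+a)\big)&\ge a &&\mbox{if }b=-a, \\
  2a\big(1+\tfrac a2\big)^2-\tfrac12\kappa(1+a)a^2&\ge 2a(1+a)-2a^2=2a
  &&\mbox{if }b=2+2a.
\end{align*}
We divide by $|b|$ and add. With $p=1+\frac32a$ and $z=n\theta^p$, this gives
$$
  \na Df:\na A\ge\frac a2\big(|\na n|^2+n^2|L|^2+|\na z|^2+z^2|L|^2\big).
$$
It remains to note that
$$
  \na(n\theta^s)=\theta^s(\na n+snL)=\theta^{s-p}\big(\na z+(s-p)zL\big),
  \quad 0\le s\le p\le\tfrac52.
$$
We use the first expression where $\theta\le1$ and the second one where $\theta>1$.
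By the Cauchy-Schwarz inequality and $1+p^2\le8$, we get
$|\na(n\theta^s)|^2\le(16/a)\na Df:\na A$.
\end{proof}

{\em Step 3: Galerkin approximation.}
Let $w_D=Dh(\rho_D)\in(H^1(\Omega)\cap L^\infty(\Omega))^2$. Choose a sequence $(\phi_k)$
in $C_0^\infty(\Omega\cup\Gamma_N)^2$ which is dense in $H^1_D(\Omega)^2$, and hence in
$L^2(\Omega)^2$. Choose also uniformly bounded $\psi_N\in C_0^\infty(\Omega)^2$ that
converge a.e.\ to the bounded function $Dh(\rho_0)-w_D$. Let
$V_N=\operatorname{span}\{\phi_1,\ldots,\phi_N,\psi_N\}$. We look for $v_N(t)\in V_N$ with
$v_N(0)=\psi_N$ such that
$$
  \rho_N=(n_N,E_N):=(Dh)^{-1}(w_D+v_N), \quad \theta_N:=E_N/n_N,
$$
satisfy
\begin{equation}\label{ex.gal}
  \int_\Omega\pa_t\rho_N\cdot\phi\,dx+\int_\Omega\na A(\rho_N):\na\phi\,dx
  =\int_\Omega R(\rho_N)\cdot\phi\,dx \quad\mbox{for all }\phi\in V_N.
\end{equation}
For every $v_N\in V_N$, the function $\rho_N$ belongs to $H^1(\Omega)^2$, takes values
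in a compact subset of $Q$, and equals $\rho_D$ near $\Gamma_D$. Since
$\pa_t\rho_N=D^2h(\rho_N)^{-1}\pa_tv_N$, \eqref{ex.gal} is an ordinary differential
equation for $v_N$ with a positive definite mass matrix. Its coefficients are smooth on all
of $V_N$. By the Picard-Lindel\"of theorem, it has a solution on a maximal interval
$[0,T_N)$. The initial values $\rho_N(0)$ lie in a compact subset of $Q$ independent of
$N$ and converge to $\rho_0$ a.e., hence in $L^2(\Omega)^2$.

\medskip
{\em Step 4: Entropy estimate.}
We introduce the relative entropy
$$
  H_N(t)=\int_\Omega h^*(\rho_N(t))dx, \quad
  h^*(\rho)=h(\rho)-h(\rho_D)-w_D\cdot(\rho-\rho_D).
$$
Then $H_N(0)\le C$, $h^*\ge0$ by convexity, and \eqref{ex.coer} implies that
\begin{equation}\label{ex.hstar}
  f(\rho)+|\log n|+|\log E|\le C(1+h^*(\rho)).
\end{equation}
The test function $\phi=v_N=Dh(\rho_N)-w_D$ in \eqref{ex.gal} gives
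\begin{equation}\label{ex.ei}
  \frac{dH_N}{dt}+\int_\Omega P(\rho_N)dx
  =\int_\Omega\na w_D:\na A(\rho_N)dx
  +\int_\Omega R(\rho_N)\cdot(Dh(\rho_N)-w_D)dx.
\end{equation}
By Lemma \ref{lem.P}, $|\na A(\rho_N)|^2\le CP(\rho_N)$, so the first integral on the right
is at most $\frac12\int_\Omega P(\rho_N)dx+C$. For the second one, we have
$|R(\rho)\cdot w_D|\le C|\rho|\le C(1+h^*(\rho))$ and
\begin{equation}\label{ex.q}
  \tau R(\rho)\cdot Dh(\rho)=-q+1-\theta^{-1}\le1, \quad
  q:=n^2(\theta-1)(\theta^{1+2a}-\theta^{-1-a})\ge0.
\end{equation}
Thus $dH_N/dt+\frac12\int_\Omega P(\rho_N)dx\le C(1+H_N)$, and by Gronwall's lemma,
\begin{equation}\label{ex.bound}
  H_N(t)+\int_0^t\int_\Omega P(\rho_N)dx\,dt'\le Ce^{Ct}, \quad 0\le t<T_N.
\end{equation}

This bound forces $T_N=\infty$. Otherwise, there are times $t_j\to T_N$ such that
$\|v_N(t_j)\|\to\infty$ and $v_N(t_j)/\|v_N(t_j)\|\to v\neq0$ in the finite-dimensional
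space $V_N$. On the set $\{v\ne0\}$, which has positive measure,
$|Dh(\rho_N(t_j))|\to\infty$ pointwise. There, $\rho_N(t_j)$ leaves every compact subset
of $Q$, and $h^*(\rho_N(t_j))\to\infty$ by \eqref{ex.hstar}. Fatou's lemma yields
$H_N(t_j)\to\infty$, contradicting \eqref{ex.bound}.

Combining \eqref{ex.bound} with \eqref{ex.f}, \eqref{ex.hstar}, and Lemma \ref{lem.P},
we obtain for all $T>0$ and $0\le s\le1+a$,
\begin{align}
  \|n_N\theta_N^s\|_{L^\infty(0,T;L^2(\Omega))}
  +\|n_N\theta_N^s\|_{L^2(0,T;H^1(\Omega))} &\le C(T), \label{ex.H1} \\
  \sup_{0\le t\le T}\int_\Omega\big(|\log n_N(t)|+|\log E_N(t)|\big)dx &\le C(T).
  \label{ex.log}
\end{align}

{\em Step 5: The limit $N\to\infty$.}
For fixed $k$, the functions $t\mapsto\int_\Omega\rho_N(t)\cdot\phi_kdx$, $N\ge k$, are
bounded in $H^1(0,T)$ by \eqref{ex.gal} and \eqref{ex.H1}. By the Arzel\`a-Ascoli theorem
and a diagonal argument, they converge uniformly on $[0,T]$, for all $k$ and $T$, along
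one subsequence. We recall Friedrichs' inequality: for each $\eps>0$, there is $m\in\N$
such that
$$
  \|y\|_{L^2(\Omega)}\le\eps\|y\|_{H^1(\Omega)}
  +m\sum_{k=1}^m\bigg|\int_\Omega y\cdot\phi_k\,dx\bigg|
  \quad\mbox{for all }y\in H^1(\Omega)^2.
$$
(If not, normalized counterexamples $y_m$ would be bounded in $H^1$ and, by Rellich's
theorem, accumulate at a unit vector of $L^2$ orthogonal to all $\phi_k$.)
Applied to $y=\rho_N(t)-\rho_M(t)$, it shows together with \eqref{ex.H1} that $(\rho_N)$
is a Cauchy sequence in $L^2(0,T;L^2(\Omega))^2$. Along a further subsequence,
$\rho_N\to\rho=(n,E)$ a.e., and $\rho_N(t)\to\rho(t)$ in $L^2(\Omega)^2$ for a.e.\ $t>0$.

By Fatou's lemma, $\rho$ satisfies \eqref{ex.log} for a.e.\ $t$. Hence $n>0$, $E>0$, and
$\theta_N\to\theta:=E/n$ a.e. This identifies the weak limits in \eqref{ex.H1}:
$$
  n_N\theta_N^s\rightharpoonup n\theta^s\quad\mbox{weakly in }L^2(0,T;H^1(\Omega))
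  \mbox{ and weakly* in }L^\infty(0,T;L^2(\Omega))
$$
for $0\le s\le1+a$. The property
$n_N\theta_N^s-n_D\theta_D^s\in L^2(0,T;H^1_D(\Omega))$ is preserved under weak limits.
We integrate \eqref{ex.gal} with $\phi=\phi_k$ in time and let $N\to\infty$. By density,
$$
  \int_\Omega(\rho(t)-\rho_0)\cdot\phi\,dx
  =\int_0^t\int_\Omega\big(R(\rho)\cdot\phi-\na A(\rho):\na\phi\big)dx\,dt'
$$
for a.e.\ $t>0$ and all $\phi\in H^1_D(\Omega)^2$. This means that
$\pa_t\rho\in L^2(0,T;H^1_D(\Omega)')^2$, that \eqref{1.eq} holds in the weak sense, and
that $\rho(0)=\rho_0$. Finally, functions in $L^2(0,T;H^1_D(\Omega))$ with time derivative
in $L^2(0,T;H^1_D(\Omega)')$ belong to $C([0,T];L^2(\Omega))$. This applies to
$\rho-\rho_D$, so Fatou's lemma extends the bound \eqref{ex.log} for $\rho$, and with it
the positivity, to every $t$. Theorem \ref{thm.ex} is proved. \qed

\medskip
{\em Step 6: Proof of Corollary \ref{coro.ex}.}
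Let $\tau=\tau(\theta)\ge\tau_0>0$. The coefficients in Step 3 are still locally Lipschitz.
Step 4 uses only $|R(\rho)|\le C|\rho|$ and $R(\rho)\cdot Dh(\rho)\le1/\tau_0$.
In Step 5, $R(\rho_N)$ is bounded in $L^2(0,T;L^2(\Omega))^2$ and converges a.e.\ to
$R(\rho)$, hence weakly. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Long-time behavior of solutions}\label{sec.long}

To prove Theorem \ref{thm.long}, we estimate the Galerkin solutions, dropping the
index $N$. Since \eqref{1.eq} is invariant under $(n,\theta)\mapsto(\lambda n,\theta)$
for $\lambda>0$, we may rescale the data before the construction and assume that $n_D$
is as large as we wish.

\medskip
{\em Step 1: Entropy inequality.}
Now $\rho_D=(n_D,n_D)$, $w_D$ is constant, and its second component is $-1/n_D$.
Therefore, \eqref{ex.ei} and \eqref{ex.q} become
$$
  \frac{dH}{dt}+\int_\Omega P\,dx+\frac1\tau\int_\Omega(q+r)dx=0, \quad
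  r:=\Big(1-\frac{E}{n_D}\Big)\Big(\frac1\theta-1\Big).
$$
With $\xi=n/n_D$ and $\eta=E/n_D$, we have
$$
  r=\eta+\xi/\eta-1-\xi\ge-(\sqrt\xi-1)^2\ge-(\xi-1)^2,
$$
and thus $r\ge|r|-2(n-n_D)^2/n_D^2$. By the Poincar\'e inequality and Lemma \ref{lem.P},
$\int_\Omega(n-n_D)^2dx\le C_0\int_\Omega P\,dx$, where $C_0$ is independent of $n_D$.
Taking $n_D^2\ge4C_0/\tau$, we find that
\begin{equation}\label{lo.ei}
  \frac{dH}{dt}+cI\le0, \quad I:=\int_\Omega(P+q+|r|)dx.
\end{equation}

{\em Step 2: The dissipation controls the entropy.}
Let
$$
  G=(n-n_D)^2+q, \quad \ell=\max\{0,\log(n_D/(2E))\}.
$$
Then $\int_\Omega G\,dx\le CI$. Moreover, $q\ge n^2(\theta-1)^2=(E-n)^2$, so that
$G\ge c|\rho-\rho_D|^2$. We claim that
\begin{equation}\label{lo.h}
  h^*(\rho)\le C(G+\ell)\quad\mbox{for all }\rho\in Q.
\end{equation}
In a small ball $B$ around $\rho_D$, this follows from Taylor's formula.
Outside $B$, we have $G\ge c$, and it suffices to bound $h^*$ by $C(1+G+\ell)$.
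Now $f\le Cn^2$ for $\frac12\le\theta\le2$ and $f\le Cq$ otherwise, so $f\le C(1+G)$.
Furthermore, $-\log E\le\ell+C$ and, by \eqref{ex.f},
$$
  -a\log n=\log(n\theta^{1+a})-(1+a)\log E\le C(1+f+\ell).
$$
The affine part of $h^*$ is at most $C(1+f)$, and \eqref{lo.h} follows.

The function $\ell$ vanishes near $\Gamma_D$. On the set $S=\{E<n_D/2\}$, we have
$1\le CG$ and $\theta^{-a}\le1+|\theta^{-1}-1|\le CG+2|r|$. The Poincar\'e inequality in
$W^{1,1}(\Omega)$ and Lemma \ref{lem.P} then give
$$
  \int_\Omega\ell\,dx\le C\int_S|\na\log E|dx
  \le C\int_S\big(\theta^a|\na\log E|^2+\theta^{-a}\big)dx\le CI.
$$
Integrating \eqref{lo.h}, we arrive at $H\le CI$. By \eqref{lo.ei},
$H(t)\le Ce^{-ct}$ uniformly in $N$.

\medskip
{\em Step 3: Conclusion.}
It holds that $|\rho-\rho_D|^2\le Ch^*(\rho)$ in $Q$. In $B$, this is Taylor's formula
with Lemma \ref{lem.inv}. Outside $B$, it follows from \eqref{ex.f} and \eqref{ex.hstar},
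since $h^*\ge c$ there by strict convexity. Hence
$\|\rho_N(t)-\rho_D\|_{L^2(\Omega)}^2\le Ce^{-ct}$. This inequality passes to the limit
$N\to\infty$ for a.e.\ $t$ and extends to all $t\ge0$ by continuity. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
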